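\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ud}{\underline d}
\newcommand{\oJ}{\overline J}
\newcommand{\eps}{\varepsilon}

\title{Torelli theorems for unpolarized compactified Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a stable curve with rational components and no separating nodes is determined, up to twists at pairs of nodes, by the abstract variety underlying any one of its fine compactified Jacobians, or its canonical compactified Jacobian. No theta divisor, polarization, or group action is needed, and the twists cannot be avoided. The result extends to curves with components of positive genus whenever the cycles of the dual graph generate a dense subgroup of the Jacobian of the normalization.
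\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We fix an algebraically closed field $k$ of arbitrary characteristic. By a \emph{curve} we mean a connected projective nodal curve over $k$ with no separating nodes. (Compactified Jacobians do not see the position of a separating node.) A curve $X$ of genus $g$ has a \emph{canonical} compactified Jacobian $P_X$ in degree $g-1$, which carries an action of the generalized Jacobian and a theta divisor. It also has \emph{fine} compactified Jacobians in every degree. These depend on a stability condition, and they need not be isomorphic to one another \cite{OS79, Est01, MRV17, PT24, Viv23}.

The Torelli problem asks how much of $X$ these varieties remember. Suppose $X$ is the union of two subcurves that meet in exactly two nodes. The \emph{twist} of $X$ at these nodes is obtained by separating the two subcurves and gluing the same four points together in the other way. Caporaso and Viviani showed that $P_X$, together with the group action and the theta divisor, determines a stable curve up to twists \cite{CV11}. Abreu and Pacini asked whether other compactified Jacobians lead to a finer Torelli theorem \cite{AP23}.

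For smooth curves the polarization is indispensable, since distinct curves can have isomorphic Jacobians \cite{How96}. We show that for sufficiently singular curves it can be discarded, and that the Torelli problem then has the same answer in every degree and for every fine stability condition.

\begin{thm}\label{thm:main}
Let $X$ and $X'$ be stable curves, and assume that the components of $X$ are rational. Let $\oJ$ and $\oJ'$ be compactified Jacobians of $X$ and $X'$, each either fine or canonical. If $\oJ$ and $\oJ'$ are isomorphic as $k$-schemes, then $X'$ is obtained from $X$ by a sequence of twists.

Conversely, curves related by twists have isomorphic canonical compactified Jacobians, and the same fine compactified Jacobians up to isomorphism.
\end{thm}

\noindent A curve whose dual graph is $3$-edge-connected admits no twists, so we obtain the following.

\begin{cor}
A stable curve with rational components and $3$-edge-connected dual graph is determined, among all stable curves without separating nodes, by the scheme underlying any one of its fine or canonical compactified Jacobians.
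\end{cor}

Now allow components of positive genus. Let $G$ be the dual graph of $X$, and let $A$ be the Jacobian of the normalization $X^\nu$. An oriented edge $e$ determines an ordered pair of points $p_e,q_e\in X^\nu$, and so there is a homomorphism
\[
c\colon H_1(G,\ZZ)\to A,\qquad \sum\gamma_e\,e\ \mapsto\ \cO\Big(\sum\gamma_e(p_e-q_e)\Big).
\]

\begin{thm}\label{thm:general}
Let $X$ and $X'$ be stable curves. An isomorphism of $k$-schemes $\oJ\to\oJ'$ between fine or canonical compactified Jacobians induces an isomorphism of abelian varieties $A\to A'$.
\begin{enumerate}
\item If this isomorphism respects the principal polarizations, then $X'$ is obtained from $X$ by a sequence of twists.
\item If the image of $c$ is Zariski dense, then it does respect them.
\end{enumerate}
\end{thm}

\noindent The density condition holds for a very general complex curve with any prescribed weighted dual graph that has at least one edge and no bridges. Indeed, the factors of $A$ are then simple and pairwise nonisogenous, and $c$ has infinite image in each.

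The proof has two steps. We first show that a fine compactified Jacobian remembers a small amount of gluing data, which does not involve the stability condition and from which $P_X$ can be rebuilt. This also describes all isomorphisms between fine compactified Jacobians, with no hypothesis on the components (Theorem~\ref{thm:fine} and Proposition~\ref{prop:transport}). We then show that the theta divisor can be recovered, up to translation, from the variety $P_X$.

No choice of fine compactified Jacobians removes the ambiguity caused by twists (Example~\ref{ex:twist}). It does disappear in one-parameter families.

\begin{thm}\label{thm:relative}
Let $K$ be a complete, algebraically closed, rank $1$ valued field with valuation ring $R$. Let $\cX$ and $\cX'$ be smoothings over $R$ of stable curves with rational components, defined over a discretely valued subfield. Let $\oJ_{\cX}(\phi)$ and $\oJ_{\cX'}(\phi')$ be the relative compactified Jacobians given by general numerical polarizations. If these are isomorphic as $R$-schemes, then $\cX_K\cong\cX'_K$.
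\end{thm}

\begin{rmk}
The closest earlier result is the theorem of Caporaso and Viviani, which we use in the last step of the proof. Andreotti's proof of the Torelli theorem, which also starts from the theta divisor, was recently extended to nodal curves by Abreu, Pacini, and Pagani \cite{APP26}. The poset of strata was used in \cite{MRV17} to distinguish fine compactified Jacobians of a fixed curve, and in \cite{AP23} to recover information about the dual graph. Our results also recover the continuous moduli.

Several of our tools have well-known antecedents. The gluing data are a form of the degeneration data of \cite{FC90, Ale04}. The normal form in Lemma~\ref{lma:normalform} is a version of the presentations in \cite{OS79}. The expansion of the theta function over orientations is modeled on \cite{Bea77, Ale04}, and cycles of strata like those in Lemma~\ref{lma:galleries} appear in the work of Pagani and Tommasi. We do not treat coarse compactified Jacobians other than $P_X$.
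\end{rmk}

In \S\ref{sec:sheaves} we describe degenerations of sheaves and define gluing data. In \S\ref{sec:fine} we extract these data from a fine compactified Jacobian, and in \S\ref{sec:transport} we use them to pass from one stability condition to another. The theta divisor is recovered in \S\ref{sec:theta}. The three theorems above are proved in \S\ref{sec:torelli}.

\section{Sheaves and gluing data}\label{sec:sheaves}

Objects attached to a second curve $X'$ are always marked with a prime.

\subsection{Graphs and tori}

An oriented edge $e$ of $G$ is a node with an ordering $(p_e,q_e)$ of its preimages under the normalization $\nu\colon X^\nu\to X$. We write $s(e)$ and $t(e)$ for the vertices carrying $p_e$ and $q_e$, and $\bar e=-e$ for the opposite orientation. Put $\delta(e)=s(e)-t(e)$, and
\[
\Lambda=H_1(G,\ZZ)=\ker\delta,\qquad N=H^1(G,\ZZ),\qquad T=N\otimes\GG_m .
\]
The generalized Jacobian $J$ is an extension of $A$ by $T$. We write $\chi_\gamma$ for the character of $T$ given by $\gamma\in\Lambda$.

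A line bundle on $X$ is a line bundle $M$ on $X^\nu$ together with isomorphisms $\lambda_e\colon M_{p_e}\to M_{q_e}$. Each oriented edge has a class $e\in N$, which is primitive because $e$ is not a bridge. The corresponding element $e(a)\in T$ multiplies $\lambda_e$ by $a$.

For a set of edges $S$, let $N_S\subset N$ and $T_S\subset T$ be the sublattice and subtorus that they generate, and let $X_S$ be the normalization of $X$ at $S$. Pullback $\Pic(X)\to\Pic(X_S)$ is surjective with kernel $T_S$. The graph $G-S$ is connected if and only if the classes of the edges in $S$ are independent, and in that case they are part of a basis of $N$.

We will use two standard facts about semiabelian varieties. First, an isomorphism of varieties between torsors under $J$ and $J'$ is equivariant for a unique isomorphism of groups $J\to J'$. Second, two homomorphisms $J\to J'$ that agree on $T$ and induce the same map $A\to A'$ are equal, because their difference is a homomorphism $A\to T'$.

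\subsection{Degenerations and shifts}

All sheaves will be torsion free of rank $1$. Such a sheaf $F$ is the pushforward of a line bundle $M$ on $X_S$, where $S$ is the set of nodes at which $F$ is not locally free. Its \emph{type} is $(S,\ud)$, where $\ud$ is the multidegree of $M$. The sheaves of a given type form a \emph{stratum} $\Pic^{\ud}(X_S)$, which is a torsor under $J/T_S$.

For an oriented edge $e$ outside $S$, let $\partial_eF$ be obtained by normalizing the node $e$ and tensoring with $\cO(-q_e)$. It has type $(S\cup\{e\},\ud-t(e))$. These operations commute, so $\partial_{S_1}F$ makes sense for any \emph{oriented set} $S_1$ disjoint from $S$, i.e., a set of edges with a chosen orientation on each. Every sheaf of type $(S,\ud)$ has the form $\partial_SL$ for a line bundle $L$, and here the orientation of $S$ may be prescribed.

A \emph{shift} at $e$ is a line bundle $\tau_e$ on $X$ whose pullback to $X_{\{e\}}$ is $\cO(p_e-q_e)$. The shifts at $e$ form a coset of $e(\GG_m)$. For line bundles $L$ and $L_1$, we have
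\begin{equation}\label{eq:shift}
\partial_eL=\partial_{\bar e}L_1\quad\Longleftrightarrow\quad L_1L^{-1}\text{ is a shift at }e .
\end{equation}
A \emph{system of shifts} is a homomorphism $\tau\colon C_1(G,\ZZ)\to\Pic(X)$ taking each oriented edge to a shift at that edge. The multidegree of $\tau_\xi$ is $\delta(\xi)$, so $\tau_\gamma\in J$ for $\gamma\in\Lambda$.

\subsection{Families over a disc}

Let $B=k[[\pi]]$. A \emph{family} is a $B$-flat coherent sheaf $\cF$ on $X_B$ whose generic fiber $\cF_\eta$ and special fiber $\cF_0$ are torsion free of rank $1$.

Suppose given an orientation $O$ of $G$, a line bundle $M$ on $X^\nu_B$, and $B$-linear maps $\lambda_e\colon M_{p_e}\to M_{q_e}$ for $e\in O$. The map
\[
\nu_*M\to\bigoplus_{e\in O}M_{q_e},\qquad \sigma\mapsto\big(\sigma(q_e)-\lambda_e\sigma(p_e)\big)_e
\]
is surjective. Its kernel $\cF(M,\lambda)$ is therefore a family, and its formation commutes with passage to the fibers. In particular, for positive integers $m_e$ the sheaves $\prod_{e\in S_1}e(a^{m_e})\cdot F$ degenerate to $\partial_{S_1}F$ as $a\to0$.

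\begin{lma}\label{lma:normalform}
Every family $\cF$ has the form $\cF(M,\lambda)$. Hence there are a $B$-point $\cF^\circ$ of a stratum, an oriented set $S_1$, and integers $m_e>0$ such that
\begin{equation}\label{eq:normalform}
\cF_\eta=\prod_{e\in S_1}e(\pi^{m_e})\cdot\cF^\circ_\eta\qquad\text{and}\qquad\cF_0=\partial_{S_1}\cF^\circ_0 .
\end{equation}
Conversely, any such $\cF^\circ$, $S_1$, and $m_e$ arise from a family.
\end{lma}

\begin{proof}
Where $\cF_0$ is locally free, so is $\cF$. At any other node, the completed stalk of $\cF$ is a deformation of the ideal $(x,y)$ of $k[[x,y]]/(xy)$. The miniversal deformation of this module is the ideal $(x-u,y-v)$ over $k[[u,v]]/(uv)$; see \cite[\S3]{CKV15}. Since $B$ is a domain, we may assume that $v$ maps to $0$. Orient the edge so that $x$ is a coordinate at $p_e$. The completed stalk then consists of the pairs
\[
\big((x-u)\sigma_1,\sigma_2\big)\in B[[x]]\oplus B[[y]]\quad\text{with}\quad\sigma_2(0)=-u\,\sigma_1(0).
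\]
Patching the free modules $(x-u)B[[x]]$ and $B[[y]]$ with $\cF$ away from the nodes gives $M$, with $\lambda_e=-u$.

Write each nonzero $\lambda_e$ as $\pi^{m_e}\lambda_e^\circ$ with $\lambda^\circ_e$ invertible, and set $\lambda_e^\circ=0$ if $\lambda_e=0$. Then \eqref{eq:normalform} holds with $\cF^\circ=\cF(M,\lambda^\circ)$ and $S_1=\{e:\lambda_e\ne0,\ m_e>0\}$. The converse follows by reversing this last step.
\end{proof}

\subsection{Gluing data}

\begin{defn}\label{def:equivalence}
An \emph{equivalence of gluing data} from $X$ to $X'$ consists of an isomorphism $\alpha\colon J\to J'$, a bijection $\eps$ of oriented edges that commutes with reversal, and systems of shifts $\tau$ and $\tau'$, such that
\[
\alpha(e(a))=(\eps e)(a)\qquad\text{and}\qquad\alpha(\tau_\gamma)=\tau'_{\eps\gamma}
\]
for all oriented edges $e$, all $a\in k^*$, and all $\gamma\in\Lambda$.
\end{defn}

\noindent The first condition implies that $\eps(\Lambda)=\Lambda'$, since $\Lambda$ is the orthogonal complement of the relations among the classes $e\in N$.

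The group of line bundles of total degree zero is the quotient of $J\times C_1(G,\ZZ)$ by $\Lambda$. So $\alpha$ extends to this group, by sending $\tau_e$ to $\tau'_{\eps e}$. Choose line bundles $L_0$ on $X$ and $L_0'$ on $X'$, of degrees $d$ and $d'$. For line bundles $L$ of degree $d$ and oriented sets $S$, put
\[
\beta(L)=L_0'\cdot\alpha(LL_0^{-1}),\qquad\beta(\partial_SL)=\partial_{\eps S}\beta(L).
\]
By \eqref{eq:shift}, two expressions of a sheaf as $\partial_SL$ differ by reversing some edges, multiplying $L$ by the corresponding shifts, and multiplying $L$ by an element of $T_S$. Therefore $\beta$ is a well-defined bijection from sheaves of degree $d$ on $X$ to sheaves of degree $d'$ on $X'$. It is $\alpha$-equivariant, it is an isomorphism of varieties on each stratum, and $\beta\partial_e=\partial_{\eps e}\beta$. We call $\beta$ a \emph{transport map}. Its inverse is also a transport map.

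\begin{lma}\label{lma:families}
For every family $\cF$ of degree $d$ on $X$, there is a family on $X'$ with generic fiber $\beta(\cF_\eta)$ and special fiber $\beta(\cF_0)$.
\end{lma}

\begin{proof}
Write $\cF$ as in \eqref{eq:normalform}, and apply the converse part of Lemma~\ref{lma:normalform} to $\beta(\cF^\circ)$, the oriented set $\eps S_1$, and the same exponents.
\end{proof}

\section{Fine compactified Jacobians}\label{sec:fine}

A sheaf of type $(S,\ud)$ is simple if and only if $G-S$ is connected. In this paper, a \emph{fine compactified Jacobian} is an open subscheme $\oJ$ of the moduli scheme of simple sheaves of some degree, such that
\begin{enumerate}
\item $\oJ$ is proper and is a union of strata, and
\item for each spanning tree, $\oJ$ contains exactly one stratum for which $G-S$ is that tree.
\end{enumerate}
This includes the compactified Jacobians of Oda and Seshadri for general numerical polarizations \cite{OS79}, those of Esteves \cite{Est01}, and all smoothable fine compactified Jacobians in the sense of \cite{PT24, Viv23}.

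At a sheaf of type $(S,\ud)$, the scheme $\oJ$ is formally a product of $|S|$ nodes and a smooth factor \cite{CKV15}. In particular, $\oJ$ is seminormal. The strata with $|S|=j$ are the connected components of the locus of points with $2^j$ branches, so any isomorphism of fine compactified Jacobians permutes the strata and preserves $|S|$. Note also that $\partial_eF\in\oJ$ implies $F\in\oJ$, because $\oJ$ is open.

\subsection{Limits}

\begin{lma}\label{lma:limits}
Let $F\in\oJ$ have type $(S,\ud)$, and let $n\in N$. There are an oriented set $S_1$ and integers $m_e>0$ such that
\[
n\equiv\sum_{e\in S_1}m_e\,e \pmod{N_S}\qquad\text{and}\qquad\lim_{a\to0}n(a)F=\partial_{S_1}F\ \text{ in }\oJ .
\]
\end{lma}

\begin{proof}
By properness, $n(\pi)F$ extends to a family with special fiber in $\oJ$. Write this family as in \eqref{eq:normalform}. The valuations of the gluing isomorphisms of its generic fiber give a well-defined class in $H^1(G-S,\ZZ)=N/N_S$. Computing this class in two ways yields the congruence. The sheaf $\partial_{S_1}F$ has the same type as the special fiber, so it lies in $\oJ$. It is a limit of $n(a)F$, and $\oJ$ is separated.
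\end{proof}

\subsection{Galleries}

Fix a system of shifts $\tau$. A \emph{flag} is a pair $(U,e)$, where $U\subset\oJ$ is a stratum of line bundles and $e$ is an oriented edge with $\partial_eU\subset\oJ$. By \eqref{eq:shift}, the pair $(U\tau_e,\bar e)$ is then also a flag, and we say that $U\tau_e$ is obtained from $U$ by \emph{crossing} $e$. A \emph{gallery} is a sequence of crossings. If $\partial_e\partial_fU\subset\oJ$, we say that the flags $(U,e)$ and $(U\tau_f,e)$ are \emph{parallel}.

\begin{lma}\label{lma:galleries}
The following hold in any fine compactified Jacobian.
\begin{enumerate}
\item For every flag $(U,e)$ there is an oriented set $S\ni e$ such that $G-S$ is a spanning tree and $\partial_SU\subset\oJ$.
\item For every oriented simple cycle $\gamma$ there is a closed gallery that crosses each edge of $\gamma$ once, in its given direction, and crosses no other edge.
\item Any two strata of line bundles are joined by a gallery, and any two flags with the same oriented edge are joined by a chain of parallel flags.
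\end{enumerate}
\end{lma}

\begin{proof}
If $G-S$ contains a cycle, then Lemma~\ref{lma:limits}, applied to any $n\notin N_S$, degenerates a stratum of type $(S,\ud)$ further inside $\oJ$. Iterating gives (1).

Suppose next that $G-S$ is connected and contains exactly one simple cycle $\gamma$, which we orient. Let $D$ be the set of $\ud$ such that the type $(S,\ud)$ occurs in $\oJ$. It is finite, and it is nonempty by openness. The edges of $\gamma$ all give the same generator of $N/N_S$. By Lemma~\ref{lma:limits} and separatedness, for each $\ud\in D$ there is exactly one edge $h$, directed along $\gamma$, such that $\partial_h$ maps the stratum $(S,\ud)$ into $\oJ$.

The map $\ud\mapsto\ud+\delta(h)$ is a permutation of $D$, whose inverse is obtained by reversing $\gamma$. Let $h_1,\dots,h_m$ be the edges encountered along one of its orbits. They are distinct, since the spanning tree $G-S-h$ supports only one stratum, and this stratum and $h$ determine $\ud$. Moreover $\delta(\sum h_i)=0$. It follows that
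\begin{equation}\label{eq:necklace}
h_1+\dots+h_m=\gamma .
\end{equation}
Orient $S$, and write each stratum in the orbit as $\partial_SU_i$. Then the $U_i$ form a closed gallery crossing $h_1,\dots,h_m$. Every simple cycle arises for some $S$, so this proves (2).

Say that a flag $(U,e)$ is \emph{attached} to a spanning tree if that tree occurs in (1). The flags with edge $e$ attached to a given tree are indexed by the orientations of its complement that contain $e$. Reversing one edge other than $e$ gives a parallel flag, so all of these flags are joined by chains. In the situation of \eqref{eq:necklace} with $e\in S$, the trees $G-S-h_i$ and $G-S-h_{i+1}$ have a common attached flag. Hence the flags attached to any two spanning trees of $G-e$ that differ by an exchange of edges are joined by chains. Any two spanning trees of $G-e$ are related by such exchanges, which proves the statement about flags. The same argument, with no distinguished edge, proves the statement about strata.
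\end{proof}

\subsection{Isomorphisms}

\begin{thm}\label{thm:fine}
Every isomorphism of $k$-schemes $\Psi\colon\oJ\to\oJ'$ between fine compactified Jacobians is the restriction of a transport map.
\end{thm}

\begin{proof}
On each stratum of line bundles $U$, and hence on its closure, $\Psi$ is equivariant for a unique isomorphism $\alpha_U\colon J\to J'$.

We begin by constructing $\eps$. Let $(U,e)$ be a flag and let $L\in U$. The sheaf $\Psi(\partial_eL)$ is the limit of $\alpha_U(e(a))\Psi(L)$, and it fails to be locally free at exactly one node. Since classes of edges are primitive, Lemma~\ref{lma:limits} gives a unique oriented edge $e'=\eps(U,e)$ such that
\[
\alpha_U(e)=e'\ \text{ in }N'\qquad\text{and}\qquad\Psi(\partial_eL)=\partial_{e'}\Psi(L).
\]
The edge $\eps(U\tau_e,\bar e)$ is either $e'$ or its reverse. If it were $e'$, then comparing multidegrees would give $\Psi(U)=\Psi(U\tau_e)$. We would then have $\alpha_U(e)=\alpha_U(\bar e)$, which is absurd. So it is the reverse of $e'$, and \eqref{eq:shift} shows that
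\begin{equation}\label{eq:newshift}
\Psi(L\tau_e)\,\Psi(L)^{-1}\ \text{ is a shift at }e'.
\end{equation}

Now suppose $\partial_e\partial_fU\subset\oJ$. Put $e'=\eps(U,e)$, $f'=\eps(U,f)$, and $e''=\eps(U\tau_f,e)$. The stratum $\Psi(\partial_e\partial_fU)$ lies in the closure of each of the three corresponding strata of codimension one. Hence $e'$, $f'$, and $e''$ are among the two nodes at which its sheaves are not locally free. The classes $e'$ and $f'$ are part of a basis of $N'$, so $e''\in\{\pm e',\pm f'\}$. On the stratum $\partial_fU$, the map $\Psi$ is equivariant for both $\alpha_U$ and $\alpha_{U\tau_f}$. Thus
\begin{equation}\label{eq:agree}
\alpha_U\equiv\alpha_{U\tau_f}\pmod{f'(\GG_m)},
\end{equation}
and this holds for every flag $(U,f)$. In particular $e''\equiv e'$ modulo $\ZZ f'$, which forces $e''=e'$. By Lemma~\ref{lma:galleries}(3), the edge $\eps(U,e)$ depends only on $e$. Every edge occurs in some flag, so we obtain a map $\eps$ that commutes with reversal. It is bijective, as one sees by considering $\Psi^{-1}$.

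Next we show that $\alpha_U$ is independent of $U$. Given a flag $(U,f)$, choose $S\ni f$ as in Lemma~\ref{lma:galleries}(1). Both $\alpha_U$ and $\alpha_{U\tau_f}$ take each $e\in S$ to $\eps e$. Since $S$ is a basis of $N$, they agree on $T$. They induce the same map on $A$ by \eqref{eq:agree}, so they are equal. By Lemma~\ref{lma:galleries}(3), all of the $\alpha_U$ coincide, and we denote them by $\alpha$.

The shift in \eqref{eq:newshift} is now independent of $L\in U$. Call it $\tau'(U,e)$. If $\partial_e\partial_fU\subset\oJ$, then evaluating $\Psi(L\tau_e\tau_f)\Psi(L)^{-1}$ in two ways gives
\[
\tau'(U,e)\,\tau'(U\tau_e,f)=\tau'(U,f)\,\tau'(U\tau_f,e).
\]
So $\tau'(U,e)\tau'(U\tau_f,e)^{-1}$ lies in $(\eps e)(\GG_m)\cap(\eps f)(\GG_m)$, which is trivial. Therefore $\tau'(U,e)$ depends only on $e$, and $\tau'_{\eps e}=\tau'(U,e)$ defines a system of shifts on $X'$.

Following the closed gallery of Lemma~\ref{lma:galleries}(2), we find that $\Psi(L\tau_\gamma)=\Psi(L)\tau'_{\eps\gamma}$. Thus $\alpha(\tau_\gamma)=\tau'_{\eps\gamma}$ for all simple cycles, and hence for all $\gamma\in\Lambda$. We have constructed an equivalence of gluing data.

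Let $\beta$ be the associated transport map that agrees with $\Psi$ at one line bundle in $\oJ$. By Lemma~\ref{lma:galleries}(3), the two maps agree on all line bundles in $\oJ$. Finally, let $\partial_SL\in\oJ$. Its image under $\Psi$ fails to be locally free at exactly $|S|$ nodes, and these include the nodes of $\eps S$. This image is the limit of $\Psi(L)$ under the cocharacter $\sum_{e\in S}\eps e$. The classes in $\eps S$ are independent, so Lemma~\ref{lma:limits} identifies it with $\partial_{\eps S}\Psi(L)=\beta(\partial_SL)$.
\end{proof}

\section{Changing the stability condition}\label{sec:transport}

\subsection{The canonical compactified Jacobian}\label{sec:canonical}

Let $g_v$ be the geometric genus of the component corresponding to $v$. For an orientation $O$ of $G-S$, define a multidegree by
\[
(\ud_O)_v=g_v-1+\#\{e\in O:t(e)=v\}.
\]
We recall the following facts from \cite{OS79}, \cite[\S\S3 and 5]{Ale04}, and \cite[\S1.2]{CV11}.

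A sheaf of degree $g-1$ and type $(S,\ud)$ is semistable if and only if $\ud=\ud_O$ for an orientation $O$ of $G-S$. It is polystable if and only if, in addition, every edge of $O$ lies on a directed cycle. The good moduli space $P_X$ of semistable sheaves is projective, reduced, and seminormal. Its $J$-orbits are the polystable strata. A semistable sheaf $F$ maps to the point given by $\Gr(F)$, its unique polystable limit in a family with constant generic fiber. A semistable sheaf is polystable exactly when it has no other semistable limit of this kind.

The smooth locus of $P_X$ is the union of the strata $U_{\ud}=\Pic^{\ud}(X)$, where $\ud=\ud_O$ for a strongly connected orientation $O$ of $G$ \cite[Theorem~B]{CKV15}. We call these multidegrees \emph{stable}. The unique closed orbit is
\[
\Pi=\Pic^{(g_v-1)_v}(X^\nu).
\]
It is the fixed locus of $T$, and it is a torsor under $A$. It carries the theta divisor $\Theta^\nu$ of $X^\nu$, which is empty if $A=0$. The theta divisor $\Theta_X\subset P_X$ is the closure of the locus of line bundles of stable multidegree that have a nonzero section.

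\subsection{Transport of compactified Jacobians}

\begin{prop}\label{prop:transport}
Suppose given an equivalence of gluing data from $X$ to $X'$.
\begin{enumerate}
\item A transport map in degree $d$ takes each fine compactified Jacobian of $X$ of degree $d$ isomorphically onto a fine compactified Jacobian of $X'$.
\item There is an $\alpha$-equivariant isomorphism $P_X\cong P_{X'}$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (2) first. Fix an orientation $O$ of $G$, and choose $L_0$ and $L_0'$ of multidegrees $\ud_O$ and $\ud_{\eps O}$. Reversing an edge $e\in O$ adds $\delta(e)$ to $\ud_O$. So $\beta$ maps $\Pic^{\ud_O}(X)$ to $\Pic^{\ud_{\eps O}}(X')$ for every orientation $O$. The semistable sheaves are those of the form $\partial_SL$, with $S\subset O$ and $L$ of multidegree $\ud_O$. Hence $\beta$ preserves semistability. By Lemma~\ref{lma:families}, applied to $\beta$ and its inverse, it also preserves polystability and commutes with $\Gr$.

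Let $\Gamma\subset P_X\times P_{X'}$ be the union of the graphs of $\beta$ on the polystable strata. This is a constructible set. A $k((\pi))$-point of a polystable stratum extends, after finite base change, to a semistable family. By Lemma~\ref{lma:families}, the corresponding point of $\Gamma$ specializes to a point of $\Gamma$. Thus $\Gamma$ is closed, and we give it the reduced structure.

The projection $\Gamma\to P_X$ is proper and bijective. It has a section over each stratum, so it induces isomorphisms on all residue fields. Since $P_X$ is seminormal, the projection is an isomorphism. The same is true of $\Gamma\to P_{X'}$, which proves (2).

For (1), note that $\eps$ preserves independence in $N$. So $\beta(\oJ)$ is a finite union of strata of simple sheaves, with exactly one stratum for each spanning tree. By Lemma~\ref{lma:families}, both $\beta$ and its inverse preserve specialization along families. Therefore $\beta(\oJ)$ is open, and each of its $k((\pi))$-points has a unique limit in it. It follows that $\beta(\oJ)$ is a fine compactified Jacobian. Both $\oJ$ and $\beta(\oJ)$ are seminormal, and the argument with the graph $\Gamma$ shows that $\beta$ is an isomorphism between them.
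\end{proof}

\section{Recovering the theta divisor}\label{sec:theta}

In this section we prove the following.

\begin{thm}\label{thm:canonical}
Let $\Psi\colon P_X\to P_{X'}$ be an isomorphism of $k$-schemes.
\begin{enumerate}
\item The map $\Psi$ is equivariant for an isomorphism $\alpha\colon J\to J'$.
\item If the image of $c$ is Zariski dense, then the induced map $\bar\alpha\colon A\to A'$ respects the principal polarizations.
\item If $\bar\alpha$ respects the principal polarizations, then $\Psi(\Theta_X)$ is a translate of $\Theta_{X'}$.
\end{enumerate}
\end{thm}

\subsection{Relations among cycles}

Three internally disjoint paths $P_1,P_2,P_3$ from one vertex of $G$ to another give simple cycles
\[
\gamma_1=P_1-P_2,\qquad\gamma_2=P_2-P_3,\qquad\gamma_3=P_1-P_3 .
\]
We call $(\gamma_1,\gamma_2,\gamma_3)$ a \emph{triangle}.

\begin{lma}\label{lma:cycles}
Let $\rho$ be a function from oriented simple cycles to an abelian group. Suppose that $\rho(-\gamma)=-\rho(\gamma)$, and that $\rho(\gamma_1)+\rho(\gamma_2)=\rho(\gamma_3)$ for every triangle. Then $\rho$ extends to a homomorphism on $\Lambda$.
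\end{lma}

\begin{proof}
Fix a spanning tree, and subtract from $\rho$ the homomorphism that agrees with it on the fundamental cycles. We show that $\rho(\gamma)=0$, by induction on the number $m$ of edges of $\gamma$ outside the tree. The case $m=1$ holds by construction.

If $m\ge2$, removing these edges cuts $\gamma$ into $m$ arcs, possibly of length zero. A shortest path in the tree joining two different arcs meets $\gamma$ only at its endpoints. It gives a triangle $(\gamma_1,\gamma_2,\gamma)$ in which $\gamma_1$ and $\gamma_2$ each have fewer than $m$ edges outside the tree.
\end{proof}

\subsection{Polytopes of orientations}

For a stable multidegree $\ud$, let $Q_{\ud}\subset C_1(G,\RR)$ be the convex hull of the points $\frac12\sum_{e\in O}e$ with $\ud_O=\ud$. Since the incidence matrix of $G$ is totally unimodular, $Q_{\ud}$ is the intersection of the cube $[-\frac12,\frac12]^{E(G)}$ with a translate of $\Lambda_\RR$. Its vertices are the orientations with $\ud_O=\ud$. It has full dimension in this translate, because the directed cycles of a strongly connected orientation span $\Lambda$.

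For a face $\Phi$, let $S_\Phi$ be the oriented set common to its vertices. The cone of linear functions maximized on $\Phi$ is generated by $S_\Phi$, and $\dim\Phi=b_1(G-S_\Phi)$. If $n\in N$ is in the relative interior of this cone, then a positive multiple of $n$ equals $\sum_{e\in S_\Phi}m_ee$ with all $m_e>0$. Hence
\begin{equation}\label{eq:facelimit}
\lim_{a\to0}n(a)L=\partial_{S_\Phi}L\qquad\text{for }L\in U_{\ud}.
\end{equation}
This sheaf is polystable. Indeed, if $O$ is a vertex of $\Phi$, then every edge of $O\smallsetminus S_\Phi$ is reversed in some other vertex of $\Phi$, and so lies on a directed cycle of $O\smallsetminus S_\Phi$. Its $T$-orbit has dimension $\dim\Phi$.

Two vertices $O_1$ and $O_2$ span an edge of $Q_{\ud}$ if and only if $\gamma=O_1\smallsetminus O_2$ is a simple cycle. In that case \eqref{eq:facelimit} maps $U_{\ud}$ onto the unique polystable stratum $Z_\gamma$ whose sheaves are locally free at exactly the nodes of $\gamma$. There are two maps
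\[
\partial_\gamma,\ \partial_{-\gamma}\colon Z_\gamma\to\Pi,
\]
and they differ by translation by $c(\gamma)$.

Since $G$ has no bridges, a strongly connected orientation of a connected subgraph extends to a strongly connected orientation of $G$. So every simple cycle occurs as an edge of some $Q_{\ud}$. Likewise, every triangle occurs as a triangular face of some $Q_{\ud}$, as one sees by extending the orientation given by $P_1$, $-P_2$, and $-P_3$.

\subsection{The theta function}

Let $H$ be an effective divisor in the smooth locus of $X$, of large degree on each component, and fix a reference orientation of $G$. For $L\in U_{\ud}$, the space $H^0(X,L)$ is the kernel of
\[
H^0(X^\nu,\nu^*L(H))\to L(H)|_H\oplus\bigoplus_eL|_e,\qquad\sigma\mapsto\big(\sigma|_H,\ (\sigma(q_e)-\sigma(p_e))_e\big).
\]
The source and target have the same dimension, and the determinant $\theta$ cuts out $\Theta_X$ on $U_{\ud}$.

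Expanding by multilinearity in the rows indexed by edges gives $\theta=\sum_O\theta_O$. Here $O$ runs over the orientations of $G$, and $\theta_O$ is the determinant with rows $\sigma|_H$ and $\pm\sigma(q_e)$ for $e\in O$. The matrix defining $\theta_O$ has one block for each component of $X^\nu$. These blocks are all square exactly when $\ud_O=\ud$. In that case the divisor of $\theta_O$ is $\partial_O^*\Theta^\nu$, and otherwise $\theta_O=0$.

For vertices $O_1$ and $O_2$ of $Q_{\ud}$, the ratio $f_{O_1,O_2}=\theta_{O_2}/\theta_{O_1}$ is a rational function on $U_{\ud}$. It has weight $\chi_\gamma$ under $T$, where $\gamma=O_1\smallsetminus O_2$. For fixed $O_1$ these weights are distinct, so the sum of the $f_{O_1,O}$ is nonzero, and
\begin{equation}\label{eq:theta}
\Theta_X|_{U_{\ud}}=\partial_{O_1}^*\Theta^\nu+\operatorname{div}\Big(\sum_{O:\ \ud_O=\ud}f_{O_1,O}\Big).
\end{equation}

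Suppose $\gamma$ is a simple cycle. The determinants $\theta_{O_1}$ and $\theta_{O_2}$ share the rows indexed by $O_1\cap O_2$. We may compute their ratio after restricting to the common kernel of these rows, which amounts to replacing $L$ by $\partial_{O_1\cap O_2}L$. Thus $f_{O_1,O_2}$ is the pullback of the rational function
\[
f_\gamma=(-1)^{|\gamma|}\,\frac{\det\big(\sigma|_H,(\sigma(p_e))_{e\in\gamma}\big)}{\det\big(\sigma|_H,(\sigma(q_e))_{e\in\gamma}\big)}
\]
on $Z_\gamma$, which depends only on $\gamma$. It has weight $\chi_\gamma$ and divisor $\partial_{-\gamma}^*\Theta^\nu-\partial_\gamma^*\Theta^\nu$, and $f_{-\gamma}=f_\gamma^{-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
The map $\Psi$ preserves the smooth locus, so it takes each $U_{\ud}$ to some $U'_{\ud'}$. It is equivariant on the closure of $U_{\ud}$ for an isomorphism $\alpha_{\ud}\colon J\to J'$. Each such closure contains $\Pi$ as its $T$-fixed locus. Hence $\Psi(\Pi)=\Pi'$, and the induced map $\bar\alpha\colon A\to A'$ is independent of $\ud$.

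By \eqref{eq:facelimit}, a cocharacter lies in the interior of a maximal cone of the normal fan of $Q_{\ud}$ if and only if the corresponding limits are fixed by $T$. So $\alpha_{\ud}$ identifies the normal fans of $Q_{\ud}$ and $Q'_{\ud'}$. It therefore matches their faces, and $\Psi$ commutes with the maps $\partial_{S_\Phi}$ for matching faces.

Let an edge of $Q_{\ud}$ with oriented cycle $\gamma$ match an edge with oriented cycle $\gamma'$. Then
\begin{equation}\label{eq:edges}
\Psi(Z_\gamma)=Z'_{\gamma'},\qquad\Psi\circ\partial_{\pm\gamma}=\partial_{\pm\gamma'}\circ\Psi\ \text{ on }Z_\gamma,\qquad\alpha_{\ud}^*\chi_{\gamma'}=\chi_\gamma .
\end{equation}
The last equality holds because both sides are primitive, vanish on the same wall of the fan, and are positive on the same side of it.

The cycle $\gamma'$ depends only on $\gamma$. Indeed, the first equality determines it up to sign. The isomorphism of torsors $\Psi|_{Z_\gamma}$ determines an isomorphism between the one-dimensional tori acting on $Z_\gamma$ and $Z'_{\gamma'}$, so the last equality fixes the sign.

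The function $\gamma\mapsto\gamma'$ is odd. It is additive on triangles, since each triangle occurs in a single $Q_{\ud}$. By Lemma~\ref{lma:cycles}, it extends to a homomorphism $\Lambda\to\Lambda'$. The edges of $Q_{\ud}$ span $\Lambda_\RR$, so this homomorphism is inverse to $\alpha_{\ud}^*$ for every $\ud$. Thus the $\alpha_{\ud}$ agree on $T$ as well as on $A$. They are therefore equal to a single isomorphism $\alpha$, which proves (1).

Let $\lambda_A\colon A\to A^\vee$ be the principal polarization. The pushout of the extension $J$ along $\chi_\gamma$ is the $\GG_m$-torsor on $A$ of the line bundle whose fiber at $M$ is $\bigotimes_{e\in\gamma}M_{q_e}\otimes M_{p_e}^{-1}$. By the autoduality of the Jacobians of smooth curves, its class in $A^\vee$ is $\lambda_A(c(\gamma))$, up to a universal sign. By the last equality in \eqref{eq:edges},
\[
\bar\alpha^\vee\lambda_{A'}(c'(\gamma'))=\lambda_A(c(\gamma)).
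\]
The middle equality in \eqref{eq:edges} gives $\bar\alpha(c(\gamma))=c'(\gamma')$. So $\bar\alpha^\vee\lambda_{A'}\bar\alpha-\lambda_A$ vanishes on the image of $c$, and (2) follows.

For (3), we may compose $\Psi$ with a translation and assume that it takes $\Theta^\nu$ to $\Theta'^\nu$. By \eqref{eq:edges}, the functions $\Psi^*f'_{\gamma'}$ and $f_\gamma$ then have the same divisor and the same weight. Their ratio is a unit on the proper connected variety $Z_\gamma/T$. Hence
\[
\Psi^*f'_{\gamma'}=\rho(\gamma)f_\gamma
\]
for a constant $\rho(\gamma)\in k^*$, and $\rho(-\gamma)=\rho(\gamma)^{-1}$.

If $O_1,O_2,O_3$ are the vertices of a triangular face, then $f_{O_1,O_2}f_{O_2,O_3}=f_{O_1,O_3}$. The same identity holds for the matching face. So $\rho$ is multiplicative on triangles, and by Lemma~\ref{lma:cycles} it extends to a homomorphism $\Lambda\to k^*$. In other words, there is a point $z\in T$ with $\chi_\gamma(z)=\rho(\gamma)$ for every simple cycle.

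Replace $\Psi$ by $\Psi\circ z^{-1}$. This does not change its restriction to $\Pi$, and it makes every $\rho(\gamma)$ equal to $1$. Any two vertices of $Q_{\ud}$ are joined by a path of edges, so $\Psi$ now identifies all of the functions $f_{O_1,O}$ with their counterparts. By \eqref{eq:theta}, it identifies the theta divisors on each $U_{\ud}$. Taking closures gives $\Psi(\Theta_X)=\Theta_{X'}$.
\end{proof}

\section{Torelli theorems}\label{sec:torelli}

\subsection{Twists}

Call two edges of $G$ equivalent if they are equal or if removing both disconnects $G$. The equivalence classes are the \emph{C1-sets}. If $S$ is a C1-set, then $G-S$ has $|S|$ connected components. They have no bridges, and the edges of $S$ join them in a cycle.

Two curves are \emph{C1-equivalent} if some isomorphism of their normalizations identifies the collections of subsets $\nu^{-1}(S)$, as $S$ ranges over the C1-sets. The theorem of Caporaso and Viviani is as follows.

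\begin{thm}[{\cite[Theorem~2.1.7]{CV11}}]\label{thm:CV}
Two stable curves without separating nodes are C1-equivalent if and only if there is an isomorphism $P_X\to P_{X'}$ that is equivariant for an isomorphism $J\to J'$ and takes $\Theta_X$ to $\Theta_{X'}$.
\end{thm}

The next lemma is implicit in their description of C1-equivalence. We include a proof for completeness.

\begin{lma}\label{lma:twists}
C1-equivalent curves are related by a sequence of twists.
\end{lma}

\begin{proof}
Let $S$ be a C1-set. Each component of $G-S$ carries two points of $\nu^{-1}(S)$, which we call \emph{partners}. The vertices carrying two partners are either equal or joined by three edge-disjoint paths. The vertices carrying two points of $\nu^{-1}(S)$ that are not partners are separated by a cut with two edges.

Call a set of vertices \emph{even} if it carries an even number of points of $\nu^{-1}(S)$ for every C1-set $S$. Each side of a two-edge cut is even. Conversely, the boundary of an even set meets every C1-set in an even number of edges, so it is a disjoint union of two-edge cuts. Hence two vertices are separated by a two-edge cut if and only if they are separated by an even set. It follows that the partner relation depends only on $X^\nu$ and the subsets $\nu^{-1}(S)$.

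Two C1-equivalent curves therefore glue the same pairs of partners in $\nu^{-1}(S)$ into a cycle, possibly in a different order and with different directions. Any two such arrangements are related by reversals of consecutive runs of pairs. Each reversal is a twist, which preserves the subsets $\nu^{-1}(S)$ and leaves the gluing at the other C1-sets unchanged. So we may treat the C1-sets one at a time.
\end{proof}

\begin{lma}\label{lma:twistdata}
If $X'$ is a twist of $X$, then the two curves have equivalent gluing data.
\end{lma}

\begin{proof}
Write $X=Y\cup Z$, with an edge $e$ from $Y$ to $Z$ and an edge $f$ from $Z$ to $Y$. The two new nodes of $X'$ are $e'=(p_e,p_f)$ and $f'=(q_e,q_f)$.

Since $Y$ and $Z$ are connected, a line bundle on $X$ is determined by its restrictions $L_Y$ and $L_Z$ and the isomorphism
\[
\mu=\lambda_e\otimes\lambda_f\colon L_{p_e}\otimes L_{p_f}\to L_{q_e}\otimes L_{q_f}.
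\]
We may also read $\mu$ as an isomorphism $L_{p_e}\otimes L_{q_e}^{-1}\to L_{p_f}^{-1}\otimes L_{q_f}$. Thus $(L_Y,L_Z,\mu)\mapsto(L_Y,L_Z^{-1},\mu)$ defines a group isomorphism $\Pic(X)\to\Pic(X')$. Let $\alpha$ be its restriction to $J$.

Let $\eps$ fix the edges of $Y$, reverse the edges of $Z$, and send $e,f$ to $e',f'$. Then $\alpha(h(a))=(\eps h)(a)$ for every oriented edge $h$. Fix a system of shifts $\tau$. For $h$ in $Y$ or $Z$, the image of $\tau_h$ is a shift at $\eps h$, and we call it $\tau'_{\eps h}$.

The image of $\tau_e\tau_f$ restricts to $\cO_Y(p_e-q_f)$ and $\cO_Z(q_e-p_f)$. So does any product of shifts $\tau'_{e'}\tau'_{f'}$. These two line bundles differ by an element of $e'(\GG_m)$, which we absorb into $\tau'_{e'}$. In every cycle the coefficients of $e$ and $f$ are equal, and hence $\alpha(\tau_\gamma)=\tau'_{\eps\gamma}$ for all $\gamma\in\Lambda$.
\end{proof}

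\subsection{Curves over a field}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We first reduce to the case where both compactified Jacobians are canonical. If both are fine, Theorem~\ref{thm:fine} gives an equivalence of gluing data. By Proposition~\ref{prop:transport}(2), there is then an isomorphism $P_X\cong P_{X'}$ that is equivariant for the same $\alpha\colon J\to J'$.

Suppose instead that one of them, say $\oJ$, is fine and the other is canonical. The isomorphism is equivariant on the closure of each open orbit, so it takes closed orbits to closed orbits. Thus $\oJ$ has only one closed orbit, and $G$ has only one spanning tree. Then $X$ is irreducible, and tensoring with a line bundle identifies $\oJ$ with $P_X$.

Part (2) is now Theorem~\ref{thm:canonical}(2). Under the hypothesis of (1), Theorem~\ref{thm:canonical} gives an equivariant isomorphism that preserves the theta divisors. The conclusion follows from Theorem~\ref{thm:CV} and Lemma~\ref{lma:twists}.
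\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is the case $A=0$ of Theorem~\ref{thm:general}. The converse follows from Lemma~\ref{lma:twistdata} and Proposition~\ref{prop:transport}, with no hypothesis on the components.
\end{proof}

\begin{ex}\label{ex:twist}
Let $X$ consist of two nonisomorphic smooth curves without nontrivial automorphisms, meeting in two points. Its twist $X'$ is not isomorphic to $X$. By \eqref{eq:necklace}, a fine compactified Jacobian of either curve has two consecutive multidegrees of line bundles, and it is determined by these multidegrees and an ordering of the two nodes.

We claim that all of these varieties are isomorphic. Tensoring with a line bundle changes the pair of multidegrees arbitrarily. To exchange the nodes $e$ and $f$, orient them along the cycle $\gamma=e+f$. They have the same class in $N$, so the identity of $J$ and the transposition of $e$ and $f$ form an equivalence of gluing data from $X$ to itself. The claim now follows from Proposition~\ref{prop:transport} and Lemma~\ref{lma:twistdata}. Thus no choice of degrees and stability conditions distinguishes $X$ from $X'$.
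\end{ex}

\subsection{Mumford curves}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Let $\ell(e)$ be the thickness of the node $e$ in $\cX$. The Jacobian of $\cX_K$ is uniformized by the torus with cocharacter lattice $N$, with period lattice $\Lambda$. Its principal polarization is given by the tautological pairing between $\Lambda$ and $N$. Its skeleton is $N_\RR/\Lambda$, where $\Lambda$ is embedded by
\[
\gamma\mapsto\sum_e\gamma_e\,\ell(e)\,e ;
\]
see \cite{FC90, BR15}.

We use the description of $\oJ_{\cX}(\phi)$ as a Mumford model, due to Christ, Payne, and Shen \cite[Propositions~4.2 and 5.7, Theorem~6.2]{CPS23}. The skeleton has a polytopal decomposition with one cell for each stratum of the special fiber. A $K$-point reduces into a stratum exactly when it tropicalizes into the relative interior of the corresponding cell. The cell of a stratum of type $(\{e\},\ud)$ is a segment with edge vector $\ell(e)e$.

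After choosing base points, an isomorphism of the two $R$-schemes is given on generic fibers by an isomorphism $u$ of Jacobians, followed by a translation. It induces an affine isomorphism of skeletons, whose linear part is an isomorphism $u_N\colon N\to N'$. Since the isomorphism commutes with reduction and permutes the strata, this affine map takes cells to cells.

By Theorem~\ref{thm:fine}, applied to the special fibers, there is a bijection of edges $\eps$ such that every segment labeled $e$ maps to a segment labeled $\eps e$. Orienting the edges $\eps e$ suitably, we obtain
\[
u_N(e)=\eps e\qquad\text{and}\qquad\ell(e)=\ell'(\eps e).
\]
It follows that $\eps(\Lambda)=\Lambda'$, and that $u$ acts on the period lattices by $\gamma\mapsto\eps\gamma$. Since $\langle u_N(e),\eps\gamma\rangle=\langle e,\gamma\rangle$, the isomorphism $u$ respects the principal polarizations. The classical Torelli theorem now gives $\cX_K\cong\cX'_K$.
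\end{proof}

\end{document}
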